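\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{mathtools, amsthm, amssymb}
\usepackage{thmtools, thm-restate}
\usepackage{natbib}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\alg}{\textup{\textsc{Alg}}}
\newcommand{\opt}{\textup{\textsc{Opt}}}
\newcommand{\on}{\textup{\textsc{Online}}}
\newcommand{\mst}{\textup{\textsc{Mst}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}

\title{Tight Bounds for Online Min-Cost Matching with General Arrivals\\ in Every Metric Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

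\begin{document}

\maketitle

\begin{abstract}
In online min-cost matching with general arrivals, $n$ requests appear one at a time in a metric space. Each is either paired with a waiting request or left to wait, and all must be paired by the end. For requests drawn i.i.d.\ from an unknown distribution on the line, Ascher, Balkanski, Chatzitheodorou, and Gkatzelis gave an $O(\log^2 n)$-competitive algorithm. We show that the optimal competitive ratio is $\Theta(\log n)$. The upper bound is achieved by a deterministic algorithm in \emph{every} metric space, and the lower bound holds already for the known uniform distribution on an interval. Moreover, for \emph{every} distribution, the expected cost of our algorithm is within an absolute constant factor of that of the best online algorithm that knows the distribution. Both costs are of the order of the expected length of the tree that joins each request to its nearest predecessor.
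\end{abstract}

\section{Introduction}

A matchmaking service for a two-player game sees its players one by one, and it has to pair each newcomer with someone in the lobby or ask the newcomer to wait. If dissimilarity between players is a metric, this is a min-cost perfect matching problem in which all points arrive online and any two of them may be paired. It differs from classical online metric matching \citep{KP93,KMV94}, where one side of a bipartite instance is present from the start.

\citet{ABCG26} introduced this \emph{general arrivals} model for min-cost matching. They proved that no bounded competitive ratio is possible when a worst-case set of requests arrives in random order. For i.i.d.\ requests from an unknown distribution on the line, their main theorem gives a ratio of $O(\log^2 n)$. To our knowledge, this is the best bound known for the line, even when the distribution is given. We know of no earlier guarantee for general metrics, and of no super-constant lower bound for i.i.d.\ arrivals.

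Three questions therefore remain. What is the right ratio on the line? Does the problem become harder in other metric spaces? How much does an algorithm gain by knowing the distribution? We answer all three up to constant factors.

\subsection{Our Results}

All of our results concern the non-bipartite problem. The first one removes both a logarithmic factor and the restriction to the line from the main theorem of \citet{ABCG26}.

\begin{restatable}{theorem}{MainRatio}
\label{thm:main}
In every metric space, online min-cost matching with general arrivals admits a deterministic $O(\log n)$-competitive algorithm in the unknown-i.i.d.\ model. On the line, this ratio is also achieved by an algorithm that sees only the left-to-right order of the requests.
\end{restatable}

We keep the outline of the algorithm of \citet{ABCG26}: early requests are used to divide the space into buckets, an arrival is matched whenever its bucket is occupied, and the buckets become coarser over time. Their algorithm merges $\Theta(\log n)$ intervals at once, so that all buckets are well behaved with high probability. Ours gives each of the first $\lceil n/32\rceil$ requests its own bucket, and then closes the buckets one at a time, in reverse order of arrival. The contents of a closed bucket go where its defining request would go if it arrived now.

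Individual buckets may be very unbalanced, and we make no attempt to prevent this. The point is that the request defining the closed bucket is exchangeable with the next $31$ arrivals. A bucket is thus $31$ times as likely to receive an arrival, which drains it, as to receive the contents of the closed bucket. We turn this into a bound on the joint exponential moments of the bucket sizes, which uses nothing about the geometry or the distribution.

\paragraph{Impossibility for known distributions (Section~\ref{sec:uniform}).}
The ratio in Theorem~\ref{thm:main} cannot be improved. We write $H_n=\sum_{k=1}^n 1/k$.

\begin{restatable}{theorem}{UniformLower}
\label{thm:uniform}
If the requests are drawn i.i.d.\ from the uniform distribution on $[0,1]$, then every online algorithm, possibly randomized, has expected cost at least $(H_n-1)/4$ and competitive ratio at least $(H_n-1)/2$.
\end{restatable}

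Hence the optimal ratio is $\Theta(\log n)$ on the line and in general metrics, in both the known-i.i.d.\ and the unknown-i.i.d.\ model. We have not optimized the constants in the upper bound, and we do not determine the leading constant.

\paragraph{Optimality for every distribution (Section~\ref{sec:every}).}
A worst-case ratio leaves open whether a better algorithm exists for a particular distribution $\cD$. Up to a constant factor, none does. Let $\on_n(\cD)$ be the infimum of the expected cost over all online algorithms that know $\cD$, and for $r_1,\dots,r_n$ drawn i.i.d.\ from $\cD$ let
\[
G_n(\cD)=\sum_{k=1}^{n-1}\E\Big[\min_{i\le k} d(r_{k+1},r_i)\Big].
\]

\begin{restatable}{theorem}{InstanceOptimal}
\label{thm:instance}
There is a deterministic algorithm, which is given no information about $\cD$, whose cost $\alg$ satisfies, for every metric space, every distribution $\cD$, and every even $n$,
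\[
\tfrac1{20}\,G_n(\cD)\;\le\;\on_n(\cD)\;\le\;\E[\alg]\;\le\;103\,G_n(\cD).
\]
\end{restatable}

This is the same algorithm that proves the first part of Theorem~\ref{thm:main}. The theorem determines the best competitive ratio for each distribution up to a constant factor. For instance, the logarithm disappears for bounded densities in dimension two or more.

\begin{restatable}{corollary}{Cube}
\label{cor:cube}
Let $\cD$ have density at most $b$ on the Euclidean cube $[0,1]^\kappa$, where $\kappa\ge2$. Then the algorithm of Theorem~\ref{thm:instance} has a competitive ratio bounded by a function of $b$ and $\kappa$ alone.
\end{restatable}

\paragraph{Random order model (Section~\ref{sec:random}).}
Our upper bound on the cost of the algorithm needs only exchangeability. It therefore gives a guarantee in random order as well, against the length $\mst(I)$ of a minimum spanning tree of the requests.

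\begin{restatable}{theorem}{RandomOrder}
\label{thm:random}
If any instance $I$ in any metric space arrives in random order, then the algorithm of Theorem~\ref{thm:instance} has expected cost $O(\log n)\cdot\mst(I)$. No algorithm can guarantee $o(\log n)\cdot\mst(I)$, even on the line.
\end{restatable}

\subsection{Related Work}

\paragraph{Min-cost matching with general arrivals.}
The closest work is that of \citet{ABCG26}. Besides the model and the outline of the algorithm, we take from it the use of parity to bound the offline optimum from below. That paper also treats a bipartite version with known distributions, which we do not consider. Other models in which all points arrive online charge for waiting time \citep{EKW16}, or keep a fixed stock of supply that is replenished after each match \citep{Kan25}.

\paragraph{Min-cost matching with one-sided arrivals.}
When the servers are known in advance, the optimal ratio in random order is $\Theta(\log n)$ for general metrics \citep{Rag16}. For known i.i.d.\ requests, \citet{GGPW19} obtained $O((\log\log\log n)^2)$ in general and $O(1)$ on trees. \citet{Har26} extended these bounds to unknown distributions, and \citet{FK26} proved a constant ratio for unknown distributions in every metric space; see also \citet{FMV26}. Theorem~\ref{thm:uniform} shows that such a constant ratio is impossible for non-bipartite general arrivals.

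\paragraph{Greedy Steiner trees and nearest neighbors.}
The quantity $G_n(\cD)$ is the expected cost of the greedy algorithm for online Steiner tree \citep{IW91}; see \citet{GS20} for that problem under stochastic arrivals. In geometric probability the same tree is called the on-line nearest-neighbor graph \citep{PW08}. Our algorithm moves waiting requests along the edges of this tree. Two standard tools also appear in our proofs: conditioning on the future, in the spirit of backwards analysis \citep{Sei93}, and lower bounds on perfect matchings by packing balls \citep{JP95}. All proofs below are self-contained.

\section{Preliminaries}

\paragraph{The problem.}
Requests $r_1,\dots,r_n$ arrive in this order in a metric space $(\cM,d)$. The number $n\ge2$ is even and is known to the algorithm. Several requests may share a location. When $r_t$ arrives, the algorithm either matches it irrevocably to an earlier unmatched request or leaves it unmatched. Two requests that are both already waiting cannot be matched to each other. The final matching must be perfect, and its cost $\alg$ is the sum of the distances between matched requests. The minimum cost of a perfect matching of the requests is $\opt$.

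\paragraph{The arrival order.}
In the i.i.d.\ models, the requests are independent samples from a distribution $\cD$, which is either known or unknown to the algorithm. In the random order model, they are a uniformly random permutation of a fixed instance $I$. In all these models the sequence is \emph{exchangeable}: permuting its entries does not change its law. As usual, we take $\cD$ to be a Borel distribution with separable support, and algorithms to be measurable.

\paragraph{The competitive ratio.}
In the i.i.d.\ models, an algorithm is $c$-competitive if $\E[\alg]\le c\cdot\E[\opt]$ for every $\cD$. We may assume that $\E[d(r_1,r_2)]<\infty$, since otherwise $\E[\opt]=\infty$ by Lemma~\ref{lem:opt} below.

\paragraph{Nearest-neighbor distances.}
For an exchangeable sequence and $1\le k\le n-1$, let
\[
\nu_k=\E\Big[\min_{i\le k}d(r_{k+1},r_i)\Big]=\E\Big[\min_{i\le k}d(r_{n},r_i)\Big].
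\]
The second expression shows that $\nu_1\ge\nu_2\ge\cdots$. For i.i.d.\ requests, $G_n(\cD)=\sum_{k=1}^{n-1}\nu_k$. We write $[k]=\{1,\dots,k\}$ and $x^+=\max\{x,0\}$, and we let $\mathrm{Ball}(x,\delta)$ be the closed ball of radius $\delta$ around $x$.

\section{The Algorithmic Framework}
\label{sec:framework}

This section develops an algorithm that takes as a parameter a rule for assigning requests to buckets. We describe it in Section~\ref{sec:description} and state its guarantee in Section~\ref{sec:mainlemma}. The guarantee is proved in Sections~\ref{sec:sizes} and~\ref{sec:cost}. We bound the offline optimum from below in Section~\ref{sec:opt}, and treat the line as a warm-up in Section~\ref{sec:line}.

\subsection{Description of the Algorithmic Framework}
\label{sec:description}

Let $h=\lceil n/32\rceil$. The first $h$ requests are called \emph{anchors}, and anchor $r_i$ has a bucket $B_i$ of unmatched requests. The location $r_i$ remains the anchor of $B_i$ after the request $r_i$ has been matched. The other requests are divided into phases, which are numbered \emph{downwards} from $h$ to $1$. The time steps of the phases are
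\[
T_h=\{t: h<t\le n-31(h-1)\},\qquad T_k=\{t: n-31k<t\le n-31(k-1)\}\quad (1\le k<h).
\]
Thus $|T_k|=31$ for $k<h$, and $|T_h|=n-1-32(h-1)\in\{0,\dots,31\}$. After phase $k$, exactly $31(k-1)$ requests are still to come.

During phase $k$, the buckets $B_1,\dots,B_k$ are open. A \emph{routing rule} specifies, for each $k$, an index $f^k(x)\in[k]$ as a measurable function of $x$ and $r_1,\dots,r_k$. The main example sends $x$ to its nearest open anchor. To \emph{serve} a new request at a bucket means to match it to the oldest request in the bucket and remove that request, or, if the bucket is empty, to add the new request to it.

\begin{algorithm}[h]
\caption{\textsc{Framework}}
\label{alg:framework}
\begin{algorithmic}
\State \textbf{Input:} number of requests $n$, routing rule $(f^k)_k$
\State Leave $r_1,\dots,r_h$ unmatched and set $B_i\gets\{r_i\}$ for $i\in[h]$
\For{phase $k=h$ down to $1$}
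  \If{$k<h$}
    \State Move all requests of $B_{k+1}$ to $B_{f^k(r_{k+1})}$ \Comment{close one bucket}
  \EndIf
  \For{$t\in T_k$}
    \State Serve $r_t$ at $B_{f^k(r_t)}$
  \EndFor
  \If{$k\ge3$ and $|B_1|+\dots+|B_k|>31(k-3)$} \Comment{collapse}
    \State Move all unmatched requests to $B_1$
    \State Serve every remaining request at $B_1$ as it arrives, and \textbf{stop}
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

The \emph{collapse} step ensures that the matching can be completed. We will see that it is very unlikely to occur before the end of phase $3$.

\subsection{Main Lemma for \textsc{Framework}}
\label{sec:mainlemma}

For $k\in[h]$, the \emph{routing cost} with $k$ anchors is
\[
c_k=\E\big[d(r_{k+1},r_{f^k(r_{k+1})})\big].
\]
This is well defined because $h\le n-1$. For an exchangeable sequence, $\E[d(r_t,r_{f^k(r_t)})]=c_k$ for every $t>k$. In particular, $\E[d(r_t,r_1)]=c_1$ for every $t>1$.

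\begin{lemma}
\label{lem:main}
For every routing rule, Algorithm~\ref{alg:framework} produces a perfect matching on every input. If the sequence of requests is exchangeable, then
\[
\E[\alg]\le 34\sum_{k=1}^{h}c_k+69\,c_1 .
\]
\end{lemma}

We prove the first assertion here, and the cost bound in Section~\ref{sec:cost}.

\begin{proof}[Proof that the matching is perfect]
We claim that at the end of any executed phase $k\ge2$, at most $31(k-1)$ requests are unmatched. In phase $h$ no bucket ever holds more than one request, so for $k=h\ge2$ the number is at most $h\le31(h-1)$. A phase $k$ with $2\le k<h$ is executed only if there was no collapse after phase $k+1$. It then starts with at most $31(k-2)$ unmatched requests and adds at most $31$. This proves the claim.

The run ends with a period in which all unmatched requests are in $B_1$ and all arrivals are served there. This period is either phase $1$ or the time after a collapse. Suppose that it starts with $u$ unmatched requests and $m$ requests still to come. Then $u\le m$, by the claim if $h\ge2$, and because $u=1\le n-1$ if $h=1$. Also, $m-u$ is even because $n$ is even. The next $u$ arrivals empty $B_1$, and the other $m-u$ are matched in consecutive pairs.
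\end{proof}

\subsection{Upper Bound for the Bucket Sizes}
\label{sec:sizes}

The \emph{free run} is the execution of Algorithm~\ref{alg:framework} with the collapse step deleted. It need not end in a perfect matching, but it agrees with the real run until a collapse occurs. For $i\le k$, let $Q^k_i$ be the size of $B_i$ at the end of phase $k$ of the free run.

We will multiply these sizes by distances between anchors, so we need to control them conditionally on the anchors. We condition on the future arrivals as well. Let
\[
\cF_k=\sigma\big(r_1,\dots,r_k,\ (r_t)_{t\in T_1\cup\dots\cup T_{k-1}}\big).
\]

\begin{lemma}
\label{lem:moments}
If the sequence of requests is exchangeable, then for every $k\in[h]$ and every $A\subseteq[k]$,
\[
\E\Big[\,\prod_{i\in A}2^{Q^k_i}\;\Big|\;\cF_k\Big]\le 8^{|A|}.
\]
In particular, $\E[Q^k_i\mid\cF_k]\le3$ for every $i\le k$.
\end{lemma}

\begin{proof}
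The last assertion follows from the case $A=\{i\}$ by Jensen's inequality. We prove the first by downward induction on $k$. It holds for $k=h$ because $Q^h_i\le1$. Let $k<h$, assume it for $k+1$, and fix $A\subseteq[k]$.

Let $C=\{k+1\}\cup T_k$. This set of $32$ indices consists of the anchor that is closed at the start of phase $k$ and the arrivals of that phase. The $\sigma$-algebra $\cF_{k+1}$ is generated by $\cF_k$ and $(r_t)_{t\in C}$. Define
\[
J=f^k(r_{k+1}),\qquad a_i=|\{t\in C: f^k(r_t)=i\}|\quad(i\in[k]),\qquad u=|\{i\in A:a_i\ge1\}|.
\]
All of these are $\cF_{k+1}$-measurable, and $a_J\ge1$. If $u=0$, then no bucket of $A$ changes during phase $k$.

\emph{Step 1: the effect of one phase.}
Serving a request changes the size of a bucket from $q$ to $|q-1|$. By induction on $j$, after $j$ requests have been served, the size is at most $\max\{q-j,1\}$. In phase $k$, a bucket $i\ne J$ serves $a_i$ requests. Bucket $J$ first receives the contents of $B_{k+1}$ and then serves $a_J-1$ requests. Writing $Y_i=2^{Q^{k+1}_i}$ for $i\in[k+1]$, we get
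\begin{equation}
\label{eq:onephase}
2^{Q^k_i}\le
\begin{cases}
Y_i & \text{if } a_i=0,\\[2pt]
\tfrac12Y_i+2 & \text{if } a_i\ge1\text{ and } i\ne J,\\[2pt]
2^{1-a_J}\,Y_JY_{k+1}+2 & \text{if } i=J.
\end{cases}
\end{equation}

\emph{Step 2: averaging over the past.}
Multiply the right-hand sides of~\eqref{eq:onephase} over $i\in A$. Each of $Y_1,\dots,Y_{k+1}$ occurs in at most one factor. The product is therefore a multilinear polynomial in these variables, with nonnegative $\cF_{k+1}$-measurable coefficients. Applying the induction hypothesis to each monomial, we see that its conditional expectation given $\cF_{k+1}$ is at most its value at $Y_1=\dots=Y_{k+1}=8$. At that point the three expressions in~\eqref{eq:onephase}, divided by $8$, equal
\[
1,\qquad \tfrac34,\qquad\text{and}\qquad 8\cdot2^{1-a_J}+\tfrac14\le 8\cdot2^{1-a_J}+\tfrac34 .
\]
Whether or not $J\in A$, it follows that
\begin{equation}
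\label{eq:past}
8^{-|A|}\,\E\Big[\prod_{i\in A}2^{Q^k_i}\;\Big|\;\cF_{k+1}\Big]
\le\Big(\frac34\Big)^{u}+8\Big(\frac34\Big)^{u-1}\sum_{i\in A:\,a_i\ge1}\one\{J=i\}\,2^{1-a_i}.
\end{equation}

\emph{Step 3: averaging over the closed anchor.}
Let $\cG$ be generated by $\cF_k$ and $a_1,\dots,a_k$, so that $\cF_k\subseteq\cG\subseteq\cF_{k+1}$. Permuting the requests with indices in $C$ preserves the law of the sequence and leaves the generators of $\cG$ unchanged. Hence $\Pr[f^k(r_t)=i\mid\cG]$ is the same for all $t\in C$. These $32$ probabilities sum to $a_i$, and so
\[
\Pr[J=i\mid\cG]=\frac{a_i}{32}.
\]
Since $a\,2^{1-a}\le1$ for every integer $a\ge1$, the conditional expectation of the right-hand side of~\eqref{eq:past} given $\cG$ is at most
\[
\Big(\frac34\Big)^{u}+\frac u4\Big(\frac34\Big)^{u-1}\le\Big(\frac34+\frac14\Big)^u=1,
\]
by the binomial theorem. Taking the conditional expectation given $\cF_k$ completes the induction.
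\end{proof}

\subsection{Upper Bound for Cost of \textsc{Framework}}
\label{sec:cost}

\begin{proof}[Proof of the cost bound in Lemma~\ref{lem:main}]
Think of each request as walking from its own location to the anchor of the bucket at which it is served, and then from anchor to anchor whenever it is moved. The first $h$ requests start at their own anchors. Two requests are at the same anchor when they are matched. By the triangle inequality, $\alg$ is at most the total distance walked.

In the free run, the total distance walked is
\[
X=\sum_{k=1}^h\sum_{t\in T_k}d(r_t,r_{f^k(r_t)})+\sum_{k=1}^{h-1}Q^{k+1}_{k+1}\,d(r_{k+1},r_{f^k(r_{k+1})}).
\]
The distance in the $k$-th term of the last sum is $\cF_{k+1}$-measurable. By Lemma~\ref{lem:moments}, that term has expectation at most $3c_k$. Since $|T_k|\le31$,
\begin{equation}
\label{eq:free}
\E[X]\le34\sum_{k=1}^hc_k .
\end{equation}

For $3\le k\le h$, let $Q^k=\sum_{i\le k}Q^k_i$, and let $W_k$ be the event that $Q^k>31(k-3)$. If the real run collapses after phase $k$, then $W_k$ holds, and the distance walked from then on is
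\[
Z_k=\sum_{i=2}^kQ^k_i\,d(r_i,r_1)+\sum_{t\in T_1\cup\dots\cup T_{k-1}}d(r_t,r_1).
\]
Consequently,
\begin{equation}
\label{eq:split}
\alg\le X+\sum_{k=3}^hZ_k\one_{W_k}.
\end{equation}
Each distance in $Z_k$ is $\cF_k$-measurable and has mean $c_1$. If $h\ge3$, Lemma~\ref{lem:moments} gives $\E[Z_3]\le(2\cdot3+62)c_1=68c_1$.

Now let $k\ge4$ and $q=31(k-3)+1$. Every integer $x\ge q$ satisfies $x\le q\,2^{x-q}$. Therefore
\[
\one_{W_k}\le2^{Q^k-q}\qquad\text{and}\qquad Q^k_i\one_{W_k}\le q\,2^{Q^k-q}.
\]
By Lemma~\ref{lem:moments} with $A=[k]$, we have $\E[2^{Q^k-q}\mid\cF_k]\le2^{3k-q}=2^{92-28k}$. Hence
\[
\E[Z_k\one_{W_k}]\le(k-1)(q+31)\,2^{92-28k}c_1\le31k^2\,2^{92-28k}c_1 .
\]
The coefficient of $c_1$ is $496\cdot2^{-20}$ for $k=4$, and it falls by a factor of more than two each time $k$ increases. These terms thus sum to at most $c_1$. Substituting into~\eqref{eq:split} and using~\eqref{eq:free} proves the lemma.
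\end{proof}

\subsection{Lower Bound for OPT}
\label{sec:opt}

A ball that contains an odd number of requests is left by some edge of every perfect matching. We apply this observation to disjoint balls around the first $m$ requests. This is the first place where independence is used.

\begin{lemma}
\label{lem:opt}
For i.i.d.\ requests in any metric space and every even $m$ with $2\le m\le n$,
\[
\E[\opt]\ge\frac m4\,\nu_{m-1}.
\]
Consequently, $\nu_1\le2\,\E[\opt]$, and $\nu_k\le\frac4k\,\E[\opt]$ for all $1\le k\le n-1$.
\end{lemma}

\begin{proof}
For $i\in[m]$, let $R_i=\frac12\min_{j\in[m]\setminus\{i\}}d(r_i,r_j)$ and $g_i(x)=(R_i-d(x,r_i))^+$. We first show that for all $x,y\in\cM$,
\begin{equation}
\label{eq:packing}
\sum_{i=1}^m|g_i(x)-g_i(y)|\le d(x,y).
\end{equation}
Since $R_i+R_j\le d(r_i,r_j)$ for $i\ne j$, at most one of the functions is positive at any given point. If at most one function is positive on $\{x,y\}$, then~\eqref{eq:packing} holds because that function is $1$-Lipschitz. Otherwise $g_i(x)>0$ and $g_j(y)>0$ for some $i\ne j$, and the sum equals $R_i+R_j-d(x,r_i)-d(y,r_j)\le d(x,y)$.

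The quantity $|g_i(x)-g_i(y)|$ is the Lebesgue measure of the set of radii $\delta\in(0,R_i)$ for which $\mathrm{Ball}(r_i,\delta)$ contains exactly one of $x$ and $y$. Summing~\eqref{eq:packing} over the pairs of an optimal matching therefore gives
\[
\opt\ge\sum_{i=1}^m\int_0^{R_i}\one\{\mathrm{Ball}(r_i,\delta)\text{ contains an odd number of the $n$ requests}\}\,d\delta .
\]
Condition on $r_1,\dots,r_m$. For $\delta<R_i$, the ball contains exactly one of these requests. If its probability under $\cD$ is $p$, then it contains an even number of the other $n-m$ requests with probability $\frac12(1+(1-2p)^{n-m})$. This is at least $\frac12$ because $n-m$ is even. Hence $\E[\opt]\ge\frac12\sum_i\E[R_i]=\frac m4\nu_{m-1}$.

For the consequences, take $m=k+1$ if $k$ is odd. If $k$ is even, take $m=k$ and use $\nu_k\le\nu_{k-1}$.
\end{proof}

\subsection{Warm-Up: an Ordinal Algorithm on the Line}
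\label{sec:line}

On the line, let $f^k(x)$ be the index of the rightmost anchor among $r_1,\dots,r_k$ that is at most $x$. If there is none, use the leftmost of these anchors. Ties go to the smaller index. With this rule, \textsc{Framework} only compares the positions of requests, as does the algorithm of \citet{ABCG26}.

\begin{lemma}
\label{lem:line}
With this routing rule, i.i.d.\ requests on the line satisfy $\E[\alg]\le(136H_h+138)\,\E[\opt]$.
\end{lemma}

\begin{proof}
Let $\Delta=\max_t r_t-\min_t r_t$. We use the bound $\E[\Delta]\le2\,\E[\opt]$ of \citet{ABCG26}, and include a short proof. Fix $x\in\mathbb R$ and let $p=\Pr[r_1\le x]$. With probability $\frac12(1-(1-2p)^n)$, an odd number of requests are at most $x$, and then some pair of the optimal matching crosses $x$. Since $|1-2p|\le\max\{p,1-p\}$, this probability is at least
\[
\tfrac12\big(1-p^n-(1-p)^n\big)=\tfrac12\Pr\big[\min_t r_t\le x<\max_t r_t\big].
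\]
Integrating over $x$ gives the bound.

Now sort $r_1,\dots,r_{k+1}$ and route each of these points using the other $k$ as anchors. The leftmost point travels at most the gap to its right, and every other point travels at most the gap to its left. The total is at most $2\Delta$. By exchangeability,
\[
c_k\le\frac{2\,\E[\Delta]}{k+1}\le\frac{4\,\E[\opt]}{k+1}.
\]
The claim now follows from Lemma~\ref{lem:main}.
\end{proof}

\section{Unknown-i.i.d.\ Arrivals in General Metrics}
\label{sec:unknown}

In an arbitrary metric space, we use the routing rule
\[
f^k(x)=\text{the smallest } i\in[k] \text{ that minimizes } d(x,r_i).
\]
We call the resulting algorithm \textsc{NearestAnchor}. It is deterministic, and all it needs to know about a request is how that request ranks the earlier anchors by distance. Its routing costs are $c_k=\nu_k$. By Lemma~\ref{lem:main}, on every exchangeable sequence it satisfies
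\begin{equation}
\label{eq:nearest}
\E[\alg]\le34\sum_{k=1}^h\nu_k+69\,\nu_1\le103\sum_{k=1}^{n-1}\nu_k .
\end{equation}

\MainRatio*

\begin{proof}
By~\eqref{eq:nearest} and Lemma~\ref{lem:opt}, \textsc{NearestAnchor} satisfies
\[
\E[\alg]\le\Big(34\sum_{k=1}^h\frac4k+69\cdot2\Big)\E[\opt]=(136H_h+138)\,\E[\opt],
\]
and $H_h\le1+\ln n$. The statement about the line is Lemma~\ref{lem:line}.
\end{proof}

The same two estimates prove Corollary~\ref{cor:cube}. The short computation is in Appendix~\ref{app:cube}.

\section{Known-i.i.d.\ Impossibility Results}
\label{sec:lower}

In this section, $\alg$ is the cost of an arbitrary online algorithm, which may be randomized and may depend on $\cD$. Its random choices are independent of the requests.

\subsection{The Uniform Distribution}
\label{sec:uniform}

When $m$ requests remain, at most $m$ requests can be waiting, so a typical match should cost $\Omega(1/m)$. The proof below makes this precise by pricing each match at $1/(2m)$.

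\UniformLower*

\begin{proof}
For $0\le m\le n$, let $P_m$ be the set of unmatched requests when exactly $m$ requests have yet to arrive, and let $p_m=\E[|P_m|]$. Then $p_n=p_0=0$. Also $p_m\le m$, because every request of $P_m$ must be matched to a later arrival.

For $m\ge1$, let $r$ be the next request. Let $I_m$ indicate that $r$ is matched on arrival, and let $C_m$ be the cost paid at that step. Since $|P_{m-1}|=|P_m|+1-2I_m$, we have $\E[I_m]=\frac12(1+p_m-p_{m-1})$. For every $\theta>0$,
\[
C_m\ge\theta I_m-\sum_{x\in P_m}(\theta-|r-x|)^+ .
\]
Indeed, this is trivial if $I_m=0$, and otherwise it follows by keeping only the term of the partner of $r$. The request $r$ is uniform and independent of $P_m$, so each term of the sum has conditional expectation at most $\theta^2$. Taking $\theta=1/(2m)$ yields
\[
4\,\E[C_m]\ge\frac{1+p_m-p_{m-1}}{m}-\frac{p_m}{m^2}.
\]
Summing over $m\in[n]$ and using $p_0=p_n=0$ and $p_m\le m$,
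\[
4\,\E[\alg]\ge H_n+\sum_{m=1}^{n-1}p_m\Big(\frac1m-\frac1{m+1}-\frac1{m^2}\Big)
=H_n-\sum_{m=1}^{n-1}\frac{p_m}{m^2(m+1)}\ge H_n-1 .
\]
Offline, we can pair the sorted requests consecutively. This uses $n/2$ gaps, each of expected length $1/(n+1)$. Hence $\E[\opt]<\frac12$, and the bound on the ratio follows.
\end{proof}

\subsection{Arbitrary Distributions}
\label{sec:every}

For a general distribution, the size of the waiting pool is not enough information, because an algorithm can choose to keep requests in the regions where they save the most. We therefore work with one distance $\delta$ at a time and follow the waiting requests individually.

Let $\mu(x,\delta)=\cD(\mathrm{Ball}(x,\delta))$, and let $m_t=n-t+1$ be the number of requests from time $t$ on. Call $r_t$ \emph{$\delta$-isolated} if
\[
m_t\,\mu(r_t,\delta)\le\tfrac12 .
\]
Let $N(\delta)$ be the number of $\delta$-isolated requests, and let $L(\delta)$ be the number of pairs of length greater than $\delta$ in the matching of the algorithm.

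\begin{lemma}
\label{lem:isolated}
For every online algorithm and every $\delta>0$, we have $\E[N(\delta)]\le4\,\E[L(\delta/2)]$.
\end{lemma}

\begin{proof}
Call a pair \emph{long} if its length exceeds $\delta/2$ and \emph{short} otherwise, and write $L=L(\delta/2)$. For each $s$, let $\tau_s$ be the first time $t\in\{s+1,\dots,n\}$ with $m_t\,\mu(r_s,\delta/2)\le\frac12$, or $\infty$ if there is none. Call $r_s$ \emph{stranded} if $\tau_s\le n$ and $r_s$ is still unmatched just before step $\tau_s$. Let $S_{\rm long}$ and $S_{\rm short}$ count the stranded requests that end up in long and short pairs. A stranded request is the earlier member of its pair, so $S_{\rm long}\le L$.

Fix $s<t$. The event that $r_s$ is stranded with $\tau_s=t$ is determined by $r_1,\dots,r_{t-1}$ and the random choices of the algorithm. Condition on these, and suppose that the event holds. The partner of $r_s$ is then one of $r_t,\dots,r_n$, which are fresh samples from $\cD$. By a union bound, the probability that any of them lies in $\mathrm{Ball}(r_s,\delta/2)$ is at most $m_t\,\mu(r_s,\delta/2)\le\frac12$. So $r_s$ is at least as likely to end in a long pair as in a short one. Summing over $s$ and $t$ gives
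\[
\E[S_{\rm short}]\le\E[S_{\rm long}]\le\E[L].
\]

Now consider a $\delta$-isolated request $r_t$. There are three cases.
\begin{enumerate}
\item It is left unmatched on arrival. Then $t<n$ and $m_{t+1}\,\mu(r_t,\delta/2)\le\frac12$, so $\tau_t=t+1$ and $r_t$ is stranded. There are at most $S_{\rm long}+S_{\rm short}$ such requests.
\item It is matched on arrival, in a long pair. There are at most $L$ such requests.
\item It is matched on arrival to some $r_s$, in a short pair. Then $\mathrm{Ball}(r_s,\delta/2)\subseteq\mathrm{Ball}(r_t,\delta)$, so $m_t\,\mu(r_s,\delta/2)\le\frac12$ and $\tau_s\le t$. Since $r_s$ is unmatched until step $t$, it is stranded. Different requests have different partners, so there are at most $S_{\rm short}$ such requests.
\end{enumerate}
Thus $N(\delta)\le S_{\rm long}+2S_{\rm short}+L$, and taking expectations proves the lemma.
\end{proof}

\InstanceOptimal*

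\begin{proof}
\textsc{NearestAnchor} satisfies the last inequality by~\eqref{eq:nearest}, and the middle one holds by definition. For the first, fix any online algorithm and let $r\sim\cD$. By independence,
\begin{equation}
\label{eq:layer}
\nu_k=\int_0^\infty\E\big[(1-\mu(r,\delta))^k\big]\,d\delta .
\end{equation}
Since $m_t$ takes each value in $[n]$ exactly once,
\[
\E[N(\delta)]=\E\Big[\min\Big\{n,\Big\lfloor\frac1{2\mu(r,\delta)}\Big\rfloor\Big\}\Big],
\]
where we read $\lfloor1/0\rfloor$ as $\infty$. Next, every $p\in[0,1]$ satisfies
\begin{equation}
\label{eq:geometric}
\sum_{k=1}^{n-1}(1-p)^k\le2\min\Big\{n,\Big\lfloor\frac1{2p}\Big\rfloor\Big\}+2(1-p).
\end{equation}
This is clear for $p=0$. For $p>0$, the left side is at most $\min\{n,(1-p)/p\}$. If $p>\frac12$, then $(1-p)/p\le2(1-p)$. If $p\le\frac12$, then $(1-p)/p\le2\lfloor1/(2p)\rfloor+1$ and $1\le2(1-p)$.

Apply~\eqref{eq:geometric} with $p=\mu(r,\delta)$, take expectations, and integrate over $\delta$. By~\eqref{eq:layer} and Lemma~\ref{lem:isolated},
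\[
G_n(\cD)\le2\int_0^\infty\E[N(\delta)]\,d\delta+2\nu_1
\le8\int_0^\infty\E[L(\delta/2)]\,d\delta+2\nu_1
=16\,\E[\alg]+2\nu_1,
\]
where the equality uses $\alg=\int_0^\infty L(\delta)\,d\delta$. Finally, $\nu_1\le2\,\E[\opt]\le2\,\E[\alg]$ by Lemma~\ref{lem:opt}. Hence $G_n(\cD)\le20\,\E[\alg]$.
\end{proof}

\section{Random Order}
\label{sec:random}

The bound~\eqref{eq:nearest} holds in random order, whereas Lemma~\ref{lem:opt} does not: a fixed instance can consist of close pairs that are far from one another. The impossibility result of \citet{ABCG26} uses instances of this kind. The nearest-neighbor distances can still be compared with a minimum spanning tree, by the standard argument for the greedy Steiner tree.

\RandomOrder*

\begin{proof}
Doubling a minimum spanning tree of $I$ and shortcutting gives a closed tour of length at most $2\,\mst(I)$ through any $k+1$ of the requests. The distance from each of these requests to the nearest of the other $k$ is at most the distance to its successor on the tour. By exchangeability, $\nu_k\le2\,\mst(I)/(k+1)$. By~\eqref{eq:nearest}, \textsc{NearestAnchor} therefore has expected cost at most $(68H_n+69)\,\mst(I)$.

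For the lower bound, let $I$ consist of $n$ independent uniform points of $[0,1]$. Given $I$, their arrival order is uniformly random. By Theorem~\ref{thm:uniform} and averaging, every algorithm has an instance $I\subseteq[0,1]$ on which its expected cost in random order is at least $(H_n-1)/4$. This instance has $\mst(I)\le1$.
\end{proof}

\appendix

\section{Omitted Proof from Section~\ref{sec:unknown}}
\label{app:cube}

\Cube*

\begin{proof}
Take any $k+1$ points of the cube, and let $\ell_i$ be the distance from the $i$-th point to the nearest of the others. The open balls of radius $\ell_i/2$ around these points are disjoint and lie in a cube of side $1+\sqrt\kappa$. Comparing volumes gives $\sum_i\ell_i^\kappa\le K$ for a constant $K$ that depends only on $\kappa$. By exchangeability and Jensen's inequality, $\nu_k\le(K/(k+1))^{1/\kappa}$. Since $\kappa\ge2$, the bound~\eqref{eq:nearest} gives
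\[
\E[\alg]\le103\sum_{k=1}^{n-1}\Big(\frac{K}{k+1}\Big)^{1/\kappa}\le206\,K^{1/\kappa}\,n^{1-1/\kappa}.
\]

For the optimum, let $\delta=\frac12(2bn)^{-1/\kappa}$. Every ball of radius $\delta$ has probability at most $b(2\delta)^\kappa=1/(2n)$. With probability at least $\frac12$, therefore, none of $r_1,\dots,r_{n-1}$ is within distance $\delta$ of $r_n$. Thus $\nu_{n-1}\ge\delta/2$, and Lemma~\ref{lem:opt} with $m=n$ gives
\[
\E[\opt]\ge\frac{n\delta}{8}=\frac{n^{1-1/\kappa}}{16\,(2b)^{1/\kappa}}.
\]
The ratio of the two bounds does not depend on $n$.
\end{proof}

\end{document}
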